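\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\operatorname{gr}}

\title[Finite Factorization in Filtered Algebras]{A Short Proof of Finite Factorization in Filtered Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Heinle and Levandovskyy proved that an algebra over an algebraically closed field is a finite factorization domain if it has a finite-dimensional filtration whose associated graded ring is a domain. We give a short direct proof, consisting of linear algebra and one application of Hilbert's Nullstellensatz. A separate dimension count replaces their bounds on the number of factorizations by a bound that is attained in the polynomial ring in one variable.
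\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When factorization in a ring fails to be unique, one may still hope that each element factors in only finitely many ways. Domains with this property are called \emph{finite factorization domains}, or FFDs (see Definition \ref{def:FFD}). Their commutative theory goes back to Anderson, Anderson and Zafrullah \cite{AAZ}, and the noncommutative theory is surveyed by Smertnig \cite{Sme}. Bell, Heinle and Levandovskyy \cite{BHL} found a criterion that covers Weyl algebras, enveloping algebras of finite-dimensional Lie algebras and quantum affine spaces. It underlies the termination of the factorization algorithm in \cite{HL}. The purpose of this paper is to give a simpler proof of that criterion.

We first recall the terminology. A \emph{finite-dimensional filtration} of an algebra $A$ over a field $k$ is a chain $V_0\subseteq V_1\subseteq\cdots$ of finite-dimensional subspaces with union $A$, such that $V_iV_j\subseteq V_{i+j}$ for all $i,j$. Its \emph{associated graded algebra} is
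\[
\gr_V(A)=\bigoplus_{n\ge 0}V_n/V_{n-1},\qquad V_{-1}=0 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{BHL}}]\label{thm:main}
Suppose that $k$ is algebraically closed and that the $k$-algebra $A$ has a finite-dimensional filtration $V$ for which $\gr_V(A)$ is a domain. Then $A$ is an FFD.
\end{theorem}

The applications in \cite{BHL} are deduced from the following version over an arbitrary field.

\begin{corollary}[{\cite[Corollary 1.2]{BHL}}]\label{cor:field}
Suppose that $k$ is any field and that the $k$-algebra $A$ has a finite-dimensional filtration $V$ for which $\gr_V(A)\otimes_k\bar k$ is a domain. Then $A$ is an FFD.
\end{corollary}

The proof in \cite{BHL}, which is the only one we have found in the literature, is by contradiction. An infinite family of factorizations yields a factorization over the function field of a variety. Integral closure and going up provide a discrete valuation at which one of its coefficients has a pole. Rescaling and reducing then produces zero divisors in $A\otimes_kK$ for some field $K$, and these are excluded by a lemma that rests on the Nullstellensatz.

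We apply the Nullstellensatz directly to the coordinates of the product $b_1\cdots b_r$. This shows that, on the set of solutions of $b_1\cdots b_r=a$, each coordinate of the tensor $b_1\otimes\cdots\otimes b_r$ satisfies a polynomial equation in one variable, and so takes finitely many values. The argument needs no dimension theory, valuations, field extensions or projective geometry, and it treats any number of factors at once.

The device we use is classical. Lemma \ref{lem:null} is the argument by which Hilbert showed that a ring of invariants is finite over any homogeneous invariants that cut out the null cone \cite[\S\S3--4]{Hil}. The same idea proves that linear projections of projective varieties are finite \cite[Chapter 1, \S5.3]{Sha}; see Remark \ref{rem:geom}. Our contribution is to apply it to factorizations. The degree argument that gives the existence of factorizations is standard, and appears in \cite{BHL} and \cite[\S3.2]{BBNS}.

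The method also counts factorizations. Put $g_V(n)=\dim_kV_n$. In \cite[Theorem 1.4]{BHL} an element of $V_n$ is shown to have at most $\frac n4\, 4^{g_V(n)}$ factorizations with two factors and at most $2^{n\,g_V(n)}$ in all, and the authors ask whether these bounds can be substantially improved. The next result implies both of them.

\begin{theorem}\label{thm:count}
Let $A$ and $V$ be as in Corollary \ref{cor:field}, and let $a\in V_n$ be a nonzero non-unit. Up to equivalence, the number of factorizations of $a$ into $r$ non-units is at most the number of surjections
\[
\{1,\dots,g_V(n)-1\}\longrightarrow\{1,\dots,r\}.
\]
In particular, $a$ has at most $2^{g_V(n)-1}-2$ factorizations with two factors, and at most $n^{g_V(n)}$ in all.
\end{theorem}

The bound by surjections is attained for all $n$ and $r$ (Example \ref{ex:sharp}).

The paper is arranged as follows. Theorem \ref{thm:main} is proved in \S3, after a lemma on degrees in \S2, and its proof uses nothing from later sections. We deduce Corollary \ref{cor:field} in \S4 and prove Theorem \ref{thm:count} in \S5. Examples and remarks are collected in \S6.

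\subsection{Notation}
Algebras are associative and unital, and domains are nonzero but need not be commutative. We write $\bar k$ for an algebraic closure of $k$, and $k^*=k\setminus\{0\}$. For subspaces $U_1,\dots,U_r$ of $A$, the span of all products $b_1\cdots b_r$ with $b_i\in U_i$ is denoted by $U_1\cdots U_r$. Results of \cite{BHL} are numbered as in the arXiv version.

\section{Factorizations and degrees}

\begin{definition}\label{def:FFD}
Let $a$ be a nonzero non-unit of a domain $A$. A \emph{factorization} of $a$ of \emph{length} $r$ is a tuple $(b_1,\dots,b_r)$ of non-units with $b_1\cdots b_r=a$. It is \emph{complete} if every $b_i$ is irreducible, that is, not a product of two non-units. Two factorizations are \emph{equivalent} if they have the same length and corresponding factors differ by central units. The domain $A$ is an \emph{FFD} if every nonzero non-unit has at least one complete factorization, and only finitely many up to equivalence.
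\end{definition}

Given a filtration $V$ of $A$ and a nonzero $b\in A$, let $\deg b$ be the least $n$ with $b\in V_n$.

\begin{lemma}\label{lem:deg}
Under the hypotheses of Theorem \ref{thm:main}, $A$ is a domain and $\deg(bc)=\deg b+\deg c$ for all nonzero $b,c\in A$. Moreover $V_0=k$, and the units of $A$ are the elements of $k^*$.
\end{lemma}

\begin{proof}
Let $i=\deg b$ and $j=\deg c$. The classes of $b$ in $V_i/V_{i-1}$ and of $c$ in $V_j/V_{j-1}$ are nonzero. Hence so is their product, the class of $bc$ in $V_{i+j}/V_{i+j-1}$. This proves the first sentence. It follows that $1$, and then every unit, has degree $0$. If $b\in V_0$, its powers lie in $V_0$ and are therefore linearly dependent. Thus $\prod_i(b-\lambda_i)=0$ for some $\lambda_i\in k$, and $b\in k$ because $A$ is a domain.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $k$ is algebraically closed. The one result we quote is Hilbert's Nullstellensatz \cite[Theorem 1.6]{Eis}: \emph{if a polynomial over $k$ vanishes at every common zero of the polynomials $f_1,\dots,f_t$, then some power of it lies in the ideal $(f_1,\dots,f_t)$.}

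Let $U_1,\dots,U_r$ be nonzero finite-dimensional vector spaces, and choose coordinates $x_{i1},x_{i2},\dots$ on each $U_i$. We work with polynomials in all these variables, viewed as functions of $(b_1,\dots,b_r)\in U_1\times\cdots\times U_r$. Let $z_1,\dots,z_s$ be the monomials of the form $x_{1j_1}\cdots x_{rj_r}$; they are the coordinates of $b_1\otimes\cdots\otimes b_r$. Let $R_d$ be the space of polynomials that are homogeneous of degree $d$ in each of the $r$ groups of variables. It is finite-dimensional, and it is spanned by the monomials of degree $d$ in $z_1,\dots,z_s$.

\begin{lemma}\label{lem:null}
Suppose that $f_1,\dots,f_t\in R_1$ vanish simultaneously only at points where some $b_i$ is zero. Then there is an $N\ge1$ such that
\[
R_d=f_1R_{d-1}+\cdots+f_tR_{d-1}\qquad\text{for all } d\ge N .
\]
\end{lemma}

\begin{proof}
Each $z_j$ vanishes at the common zeros of the $f_\ell$. By the Nullstellensatz there is an $M\ge 1$ with $z_j^M\in(f_1,\dots,f_t)$ for all $j$. A monomial of degree $d\ge N:=sM$ in $z_1,\dots,z_s$ is divisible by some $z_j^M$, so it can be written as $\sum_\ell f_\ell h_\ell$. The equality persists when each $h_\ell$ is replaced by its component of degree $d-1$ in every group of variables.
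\end{proof}

\begin{proposition}\label{prop:finite}
Let $U_1,\dots,U_r$ be nonzero finite-dimensional subspaces of a $k$-algebra $A$ that is a domain, and let $0\ne a\in A$. Then the set
\[
X=\{(b_1,\dots,b_r)\in U_1\times\cdots\times U_r \colon b_1\cdots b_r=a\}
\]
is finite up to multiplication of the $b_i$ by elements of $k^*$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_t\in R_1$ be the coordinates of the product $b_1\cdots b_r$ in a basis of $U_1\cdots U_r$. Since $A$ is a domain, Lemma \ref{lem:null} applies to them. Each $f_\ell$ is constant on $X$, so restricting functions to $X$ gives
\[
R_d|_X\subseteq R_{d-1}|_X\qquad\text{for all } d\ge N .
\]
Hence the functions $z_j^N,z_j^{N+1},\dots$ on $X$ all lie in the finite-dimensional space $R_N|_X$, and they are linearly dependent. The values of $z_j$ on $X$ are therefore roots of a fixed nonzero polynomial in one variable. As this holds for each $j$, the tensor $b_1\otimes\cdots\otimes b_r$ takes finitely many values on $X$. A nonzero pure tensor determines its factors up to scalars.
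\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a$ be a nonzero non-unit of degree $n$. By Lemma \ref{lem:deg}, the factors in a factorization of $a$ have positive degrees with sum $n$. So there are at most $n$ of them, and they all lie in $V_n$. A factorization of greatest length is complete, since otherwise we could split one of its factors. Finally, Proposition \ref{prop:finite} with $U_1=\cdots=U_r=V_n$, for $r=1,\dots,n$, shows that $a$ has finitely many factorizations up to equivalence, complete or not.
\end{proof}

\section{Proof of Corollary \ref{cor:field}}\label{sec:field}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Filter $\bar A=A\otimes_k\bar k$ by $\bar V_n=V_n\otimes_k\bar k$. The associated graded algebra is $\gr_V(A)\otimes_k\bar k$, so \S\S2--3 apply to $\bar A$. Since $\bar V_n\cap A=V_n$, degrees in $A$ and in $\bar A$ agree, and $V_0=\bar k\cap A=k$. Thus the conclusions of Lemma \ref{lem:deg} hold for $A$, and complete factorizations exist as before.

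A nonzero non-unit of $A$ has positive degree, so each factorization in $A$ is also one in $\bar A$. If two nonzero elements of $A$ are proportional over $\bar k$, then they are proportional over $k$. Inequivalent factorizations in $A$ therefore remain inequivalent in $\bar A$, where an element has only finitely many.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

We first make Proposition \ref{prop:finite} quantitative. The first inequality below is known, for two factors, as Hopf's lemma (see \cite{Hop} and \cite[\S5]{Gin}). The multinomial coefficient is the degree of a Segre variety, and the proof adapts the usual bound for the fibres of a finite map to a normal variety \cite[Chapter 2, \S6.3]{Sha}.

\begin{proposition}\label{prop:count}
In the setting of Proposition \ref{prop:finite}, write $\dim U_i=e_i+1$ and $e=e_1+\cdots+e_r$. Then $\dim U_1\cdots U_r\ge e+1$, and up to scalars $X$ has at most
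\[
\frac{e!}{e_1!\cdots e_r!}
\]
elements.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{sec:main}, so that $t=\dim U_1\cdots U_r$. The ring $R=\bigoplus_dR_d$ is a commutative domain, and
\begin{equation}\label{eq:hilb}
\dim R_d=\prod_{i=1}^r\binom{d+e_i}{e_i}\sim\frac{d^{\,e}}{e_1!\cdots e_r!}\qquad(d\to\infty).
\end{equation}

Choose linear combinations $\theta_1,\dots,\theta_m$ of $f_1,\dots,f_t$ that have the same common zeros as $f_1,\dots,f_t$, with $m$ as small as possible. Then $1\le m\le t$. We claim that the $\theta_j$ are algebraically independent. If not, $G(\theta_1,\dots,\theta_m)=0$ for a nonzero homogeneous polynomial $G$. As $k$ is infinite, after an invertible linear change of the $\theta_j$ we may assume that $G(0,\dots,0,1)\neq0$. Then $\theta_m$ vanishes wherever $\theta_1,\dots,\theta_{m-1}$ all do, which contradicts the choice of $m$.

So $P=k[\theta_1,\dots,\theta_m]$ is a polynomial ring, and $P_d=P\cap R_d$ has dimension $\binom{d+m-1}{m-1}$. By Lemma \ref{lem:null} applied to the $\theta_j$, the $P$-module $R$ is generated by the finite-dimensional space $R_0+\cdots+R_{N-1}$ for some $N$. Hence $\dim P_d\le\dim R_d\le C\dim P_d$ for some constant $C$. Comparison with \eqref{eq:hilb} gives $m=e+1$, which proves the first assertion.

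Since $k$ is infinite, some $z\in R_1$ takes distinct values on the finitely many tensors $b_1\otimes\cdots\otimes b_r$ that arise from $X$. As $R$ is a finitely generated $P$-module, $z$ is integral over $P$. By Gauss's lemma, its monic minimal polynomial over the fraction field of $P$ has coefficients in $P$. Let $D$ be the degree of this polynomial. Elements of $P$ are constant on $X$, so $z$ takes at most $D$ values on $X$. Thus $X$ has at most $D$ elements up to scalars. On the other hand, $1,z,\dots,z^{D-1}$ are linearly independent over $P$, so
\[
\dim R_d\ \ge\ \sum_{j=0}^{D-1}\dim P_{d-j}\ \sim\ \frac{D\,d^{\,e}}{e!}.
\]
Now \eqref{eq:hilb} gives $D\le e!/(e_1!\cdots e_r!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By \S\ref{sec:field} we may assume that $k=\bar k$. Put $E=g_V(n)-1$. Then $E\ge1$, since $1$ and $a$ are linearly independent.

Let $(n_1,\dots,n_r)$ be the sequence of degrees in some factorization of $a$, and put $e_i=g_V(n_i)-1$. We have $n_i\ge1$ and $V_{n_i}\ne V_{n_i-1}$. Hence $e_i\ge1$, and $n_i$ can be recovered from $e_i$ as the least index at which $g_V$ takes the value $e_i+1$.

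Apply Proposition \ref{prop:count} with $U_i=V_{n_i}$. Since $U_1\cdots U_r\subseteq V_n$, we get $e_1+\cdots+e_r\le E$, so that
\[
e_r':=E-(e_1+\cdots+e_{r-1})\ge e_r .
\]
The number of inequivalent factorizations with degrees $(n_1,\dots,n_r)$ is at most
\[
\frac{(e_1+\cdots+e_r)!}{e_1!\cdots e_r!}\ \le\ \frac{E!}{e_1!\cdots e_{r-1}!\,e_r'!}.
\]
The right side counts the surjections $\{1,\dots,E\}\to\{1,\dots,r\}$ whose fibres have sizes $e_1,\dots,e_{r-1},e_r'$. These sizes determine $n_1,\dots,n_{r-1}$, and hence also $n_r$, because the degrees add up to $\deg a$. Different degree sequences therefore give disjoint sets of surjections, and the first assertion follows by summing.

For $r=2$ there are $2^E-2$ surjections. Since $r\le n$, the total number of factorizations is at most $\sum_{r=1}^n r^E\le n^{E+1}$.
\end{proof}

\section{Examples and remarks}

\begin{example}\label{ex:sharp}
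Let $A=k[T]$ with $k$ algebraically closed, filtered by degree, so that $g_V(n)-1=n$. Let $a$ be a polynomial of degree $n$ with distinct roots. Up to equivalence, a factorization of $a$ of length $r$ is an assignment of the $n$ roots to the $r$ factors in which each factor receives at least one root. So the bound by surjections in Theorem \ref{thm:count} is attained.

The equations found in Proposition \ref{prop:finite} are familiar here. If
\[
(x_0+x_1T)(y_0+y_1T)=f_0+f_1T+f_2T^2,
\]
then the tensor coordinates $x_0y_0$ and $x_1y_1$ equal $f_0$ and $f_2$, while $x_0y_1$ and $x_1y_0$ are the roots of $z^2-f_1z+f_0f_2$.
\end{example}

\begin{remark}
Theorem \ref{thm:main} fails over $\mathbb R$ for the algebra $\mathbb R+T\,\mathbb C[T]$ of \cite[Remark 3.5]{BHL}, in which $T^2=(\lambda T)(\lambda^{-1}T)$ for every $\lambda\in\mathbb C^*$. One can see where Lemma \ref{lem:null} breaks down. For $U_1=U_2=\mathbb CT$, the real coordinates of the product are $x_1y_1-x_2y_2$ and $x_1y_2+x_2y_1$. Their real common zeros have $x=0$ or $y=0$, but they also vanish at the complex point $x=(1,i)$, $y=(1,-i)$. Hence no power of $x_1y_1$ lies in the ideal that they generate.
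\end{remark}

\begin{remark}\label{rem:geom}
In geometric language, Proposition \ref{prop:finite} says that the map
\[
\PP(U_1)\times\cdots\times\PP(U_r)\longrightarrow\PP(U_1\cdots U_r)
\]
induced by multiplication has finite fibres. This map is a linear projection of a Segre variety from a centre disjoint from it. One could therefore also deduce the proposition from the finiteness of such projections, or from the theorem that a projective variety contained in an affine space is finite. The proof in \S\ref{sec:main} obtains what is needed without either result.
\end{remark}

\section{Conclusion}

The two hypotheses on the filtration in Theorem \ref{thm:main} serve to bound the number of factors and to confine them to a finite-dimensional space. Once this is done, finiteness follows from the Nullstellensatz and the absence of zero divisors. The applications to $G$-algebras and their subalgebras in \cite[\S5]{BHL} are consequences of Corollary \ref{cor:field}, so they now rest on this shorter argument as well.

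Theorem \ref{thm:count} shows that, for a given value of $g_V(n)$, no element has more factorizations than a polynomial of degree $g_V(n)-1$ in one variable with distinct roots. For particular algebras, such as the Weyl algebras, the true maximum may be much smaller, and it would be of interest to determine it.

\end{document}
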